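\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Infinite simple images of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Higman conjectured, and Everitt proved, that a Fuchsian group maps onto all but finitely many alternating groups. We prove the analogue for infinite simple groups acting on the Cantor set. Every Fuchsian group maps onto every finitely generated simple vigorous group, and onto the derived topological full group of every infinite minimal subshift. It also maps onto all sufficiently large amplifications of any finitely generated alternating full group of a minimal system. In particular, there are continuum many infinite simple amenable Hurwitz groups.

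\section{Introduction}

Many finitely generated infinite simple groups of homeomorphisms of the Cantor set are known to be generated by two elements \cite{BEH}, whose orders can even be prescribed \cite{BDHH}. One may then try to prescribe the order of their product as well. This amounts to asking whether the group is an image of a triangle group
$$T_{a,b,c}=\langle x,y : x^a=y^b=(xy)^c=1\rangle .$$
If $1/a+1/b+1/c\geq 1$ then $T_{a,b,c}$ is virtually abelian and has no infinite simple image. Otherwise it is a Fuchsian group, by which we always mean a finitely generated non-elementary discrete subgroup of ${\rm PSL}_2(\mathbb{R})$. A \emph{smooth image} of a Fuchsian group is a quotient by a torsion-free normal subgroup. A nontrivial image of $T_{2,3,7}$, finite or not, is called a \emph{Hurwitz group}.

The model for results of this kind is the case of alternating groups. Using Higman's method of joining coset diagrams, Conder \cite{Conder} showed that $\Alt_n$ is Hurwitz for $n\geq 168$. Higman's conjecture, that every Fuchsian group maps onto $\Alt_n$ for all large $n$, was proved by Everitt \cite{Everitt} and again by Liebeck and Shalev \cite{LS}. Among infinite groups, Lucchini, Tamburini and Wilson \cite{LTW} showed that ${\rm SL}_n(\Z)$ is Hurwitz for $n\geq 287$, and they obtained continuum many infinite simple Hurwitz groups. Small cancellation theory also provides infinite simple images of Fuchsian groups \cite{Ol}, but these are built for the purpose and are not given in advance.

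Let $X$ be a Cantor set. Two families of simple groups acting on $X$ are close relatives of the alternating groups. A group $G\leq{\rm Homeo}(X)$ is \emph{vigorous} if, for every clopen $U\subseteq X$ and all proper nonempty clopen $V,W\subset U$, some element of $G$ supported in $U$ maps $V$ into $W$. The finitely generated simple vigorous groups include the derived subgroups of the Higman--Thompson groups, the Brin--Thompson groups, and the finitely generated twisted Brin--Thompson groups (see \cite[\S1]{BDHH}). For the second family, let $(X,T)$ be an infinite minimal subshift over $\Z$. Its \emph{topological full group} $[[T]]$ consists of the homeomorphisms that are locally powers of $T$. Matui \cite{Matui} proved that $[[T]]'$ is simple and finitely generated, and Juschenko and Monod \cite{JM} proved that it is amenable. The analogue of Higman's conjecture for these groups is the following problem.

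\begin{problem}\label{prob}
Is each group in these two families an image of every Fuchsian group? In particular, is it a Hurwitz group?
\end{problem}

The closest result that we know is due to Bleak, Donoven, Harper and Hyde \cite[Theorem 1]{BDHH}. They show that a finitely generated simple vigorous group is generated by elements of any given orders $a\geq2$ and $b\geq3$. This concerns free products of cyclic groups and does not control the order of the product. In this paper we solve Problem \ref{prob} for both families.

\begin{theorem}\label{t:vig}
Every finitely generated simple vigorous group is a smooth image of every Fuchsian group.
\end{theorem}

\begin{theorem}\label{t:shift}
If $(X,T)$ is an infinite minimal subshift, then $[[T]]'$ is a smooth image of every Fuchsian group.
\end{theorem}

Both theorems come from a single statement about Nekrashevych's alternating full groups \cite{Nek}, whose definition we now recall. Maps act on the right. A \emph{pseudogroup} on $X$ is a set $\cP$ of homeomorphisms between clopen subsets of $X$ which contains the identity map of every clopen set and is closed under composition, inversion, and finite unions of maps with disjoint domains and disjoint ranges. It is \emph{minimal} if all its orbits are dense.

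A \emph{tower} is a finite family $(f_i)_{i\in I}$ in $\cP$ with a common nonempty domain, its \emph{base}, and pairwise disjoint ranges, its \emph{levels}. Its \emph{height} is $|I|$. A permutation $\pi$ of $I$ acts on $X$ by sending $xf_i$ to $xf_{i\pi}$ and fixing all other points. For a clopen set $U$, we let $A(U)$ be the group generated by the even permutations of all towers whose levels lie in $U$. A \emph{castle} is a finite family of towers, each containing the identity map of its base, whose levels partition $X$. The base of the castle is the union of the bases of its towers.

\begin{theorem}\label{t:main}
For every Fuchsian group $\Gamma$ there is a constant $N$ with the following property. Let $\cP$ be a minimal pseudogroup on $X$ and let $d\geq1$. Suppose that there is a castle with base $B$ such that all its towers have height at least $Nd$ and $A(B)$ is generated by $d$ elements. Then $A(X)$ is a smooth image of $\Gamma$.
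\end{theorem}

For example, the $n$-th \emph{amplification} of $\cP$ is the pseudogroup on $X\times\{1,\dots,n\}$ generated by $\cP$ and the natural maps between the copies of $X$. It has a castle with one tower, of height $n$. Hence whenever $\cP$ is minimal and $A(X)$ is finitely generated, $A(X\times\{1,\dots,n\})$ is a smooth image of $\Gamma$ for all large $n$.

The first ingredient in the proof of Theorem \ref{t:main} is a supply of finite $\Gamma$-sets, of all large sizes, that can be joined to each other. We let $\Gamma$ permute the levels of each tower, and then modify this action by cutting the corresponding covering space along closed curves and regluing it. Joining along handles is Higman's idea \cite{Conder,Everitt}, and inserting generators of another group at handles follows \cite{LTW}. The second ingredient is the construction of a nontrivial element of the image supported on a single copy of $B$. For this we place the handles far apart in a long cyclic cover and take a commutator, in the spirit of \cite{NN} and \cite{BEH}.

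We record two consequences. The group $[[T]]'$ determines $T$ up to conjugacy and inversion \cite{BM}, and there are continuum many such classes of minimal subshifts. Also, every finitely generated group embeds quasi-isometrically in a finitely generated twisted Brin--Thompson group \cite{BZ}. So Theorems \ref{t:vig} and \ref{t:shift} give:

\begin{cor}
Let $\Gamma$ be a Fuchsian group.
\begin{enumerate}[(i)]
\item $\Gamma$ has continuum many pairwise non-isomorphic infinite simple amenable images.
\item Every finitely generated group embeds quasi-isometrically in a simple image of $\Gamma$.
\end{enumerate}
\end{cor}

In \S\ref{s:full} we collect the facts that we need about alternating full groups and reduce Theorems \ref{t:vig} and \ref{t:shift} to Theorem \ref{t:main}. In \S\ref{s:covers} we construct the finite $\Gamma$-sets. In \S\ref{s:gen} we prove Theorem \ref{t:main}.

\section{Alternating full groups}\label{s:full}

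In this section $\cP$ is a minimal pseudogroup on $X$. Every orbit meets every nonempty clopen set $U$ in infinitely many points, so $U$ contains towers of all heights. If $f\in\cP$ has domain $U$, then conjugation by $f$ identifies $A(U)$ with $A(Uf)$. The restriction of $\cP$ to $U$ is again minimal, so the following result applies to it.

\begin{thm}\label{t:nek}\cite[Theorem 1.1]{Nek}.
For every nonempty clopen $U\subseteq X$, the group $A(U)$ is simple.
\end{thm}

The next lemma is known for vigorous groups \cite[Lemma 5.2]{BEH}.

\begin{lem}\label{l:union}
If $U$ and $U'$ are clopen sets that meet, then $A(U\cup U')=\langle A(U),A(U')\rangle$.
\end{lem}

\begin{proof}
The group $A(U\cup U')$ is generated by $3$-cycles of towers of height $3$. Partitioning the base writes such a $3$-cycle as a product of $3$-cycles over smaller bases. By compactness we may therefore assume that each level lies in $U$ or in $U'$, and that the tower can be extended by three further levels lying in $U\cap U'$. Let $I$ and $I'$ index the levels of the extended tower contained in $U$ and in $U'$ respectively. Then $|I\cap I'|\geq3$, so $\Alt(I)$ and $\Alt(I')$ generate $\Alt(I\cup I')$.
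\end{proof}

We need the following results of Bleak, Elliott and Hyde \cite{BEH}. Parts (ii)--(iv) are restated in \cite[Lemmas 2.1 and 2.3--2.5]{BDHH}.

\begin{thm}\label{t:beh}
Let $G\leq{\rm Homeo}(X)$ be a finitely generated simple vigorous group, and let $U$ be a proper nonempty clopen subset of $X$. The following assertions hold.
\begin{enumerate}[(i)]
\item $G$ is generated by two elements.
\item The subgroup $G_U$ of elements supported in $U$ is finitely generated, simple, and vigorous on $U$.
\item If $g_1,\dots,g_n\in G$ and the sets $Ug_i$ are pairwise disjoint, then $G$ contains every even permutation of the tower $(g_i|_U)_i$.
\item The $G$-orbits of proper nonempty clopen sets form an abelian group with a distinguished element $[X]$. If $n\geq 2$ and $\xi_1+\dots+\xi_n=[X]$, then $X$ has a partition into sets $U_1\in\xi_1,\dots,U_n\in\xi_n$.
\end{enumerate}
\end{thm}

For subshifts we need a bound on the number of generators that does not depend on the alphabet. We include a proof, which adapts Matui's proof of finite generation \cite{Matui}.

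\begin{prop}\label{p:three}
If $\cP$ is generated by an infinite minimal subshift $(X,T)$, then $A(X)$ is generated by three elements.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the alphabet. For large $\ell$ at least half of the pairs in $\Alt_\ell$ generate it \cite{Dixon}, so $\Alt_\ell^k$ is generated by two elements whenever $k\leq \ell!/8$ \cite{Hall}. Choose a nonempty clopen set $B$ whose return times $\ell$ are all so large that this holds, that $|\mathcal A|^\ell\leq \ell!/8$, and that $\ell\geq10$. Let $T_B$ be the first return map. Partition $B$ into \emph{types} $E$, according to the return time $\ell_E$ and the word of length $\ell_E$ read before returning. The images of the types under the powers of $T_B$ separate the points of $B$.

For a clopen set $W\subseteq B$ and an interval $I\subset\Z$, write $A(W,I)$ for the group of even permutations of the sets $WT^i$, $i\in I$, when these are disjoint. By the choice of $B$, the finite group
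$$S=\prod_E A(E,[0,\ell_E-1])$$
is generated by two elements. Let $H$ be generated by $S$ and a $3$-cycle in $A(B,[-1,1])$. Since $S$ contains $A(B,[0,4])$ and $A(B,[-5,-1])$, we have $A(B,[-5,4])\leq H$.

Let $\mathcal B$ be the family of clopen $W\subseteq B$ with $A(W,[-5,4])\leq H$. It is closed under complements, and also under intersections, as one sees by taking commutators. Taking normal closures under $A(B,[-5,4])$ shows that
$$W\in\mathcal B\iff A(W,[0,4])\leq H\iff A(W,[-5,-1])\leq H.$$
In particular $\mathcal B$ contains the types. If $W$ lies in a type $E$, then taking normal closures under $S$ gives
$$A(W,[0,4])\leq H\iff A(W,[0,\ell_E-1])\leq H\iff A(WT_B,[-5,-1])\leq H.$$
So $W\in \mathcal B$ if and only if $WT_B\in\mathcal B$. It follows that the Boolean algebra $\mathcal B$ is invariant under $T_B^{\pm1}$. Hence it separates points, and so contains all clopen subsets of $B$.

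Thus $H$ contains the $3$-cycles on $UT^{-1},U,UT$ for all sufficiently small clopen sets $U$. These generate $A(X)$, since every $3$-cycle is a product of $3$-cycles on sets $VT^i,VT^j,VT^k$ with $V$ arbitrarily small.
\end{proof}

\begin{corol}\label{c:red}
Theorems \ref{t:vig} and \ref{t:shift} hold provided that Theorem \ref{t:main} holds.
\end{corol}

\begin{proof}
Let $G$ be a finitely generated simple vigorous group and let $\cP$ be the pseudogroup that it generates. This is minimal, by vigorousness. After partitioning the base of a tower, its maps become restrictions of elements of $G$, so $A(X)\leq G$ by Theorem \ref{t:beh}(iii). Since $G$ normalises $A(X)$, we get $G=A(X)$. Likewise $G_B=A(B)$ for every proper nonempty clopen $B$, and this group is generated by two elements by parts (i) and (ii). For any $h\geq 2$ we have
$$[X]=h(-[X])+(h+1)[X].$$
So part (iv) gives a castle with two towers, of heights $h$ and $h+1$. Theorem \ref{t:main} now applies with $d=2$.

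Next let $\cP$ be generated by an infinite minimal subshift $(X,T)$. The group $A(X)$ is perfect, nontrivial and normal in $[[T]]$, so it equals the simple group $[[T]]'$. Choose a nonempty clopen set $B$ with all return times at least $3N$. Partitioning $B$ by return time gives a castle with base $B$. The restriction of $\cP$ to $B$ is generated by $T_B$, which is again an infinite minimal subshift, coded by return words. By Proposition \ref{p:three}, Theorem \ref{t:main} applies with $d=3$.
\end{proof}

\section{Covers and handles}\label{s:covers}

If a Fuchsian group is not cocompact, then imposing a large finite order on each of its boundary generators gives a cocompact quotient in which the elliptic generators keep their orders. So it is enough to prove Theorem \ref{t:main} for cocompact groups. From now on $\Gamma$ is cocompact of signature $(g_0;m_1,\dots,m_r)$, and we set
$$\mu=2g_0-2+\sum_{i=1}^r\left(1-\frac1{m_i}\right)>0.$$

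Let $O$ be the surface $\mathbb H^2/\Gamma$ with its cone points removed, and fix a base point $o\in O$. Then $\Gamma$ is the quotient of $\pi_1(O,o)$ by the relations $x_i^{m_i}=1$, where $x_i$ is a loop around the $i$-th puncture. A $\Gamma$-set $\Omega$ determines a covering $O_\Omega\to O$ with fibre $\Omega$ over $o$. If $\Omega$ is finite and transitive, filling in the punctures of $O_\Omega$ gives a closed oriented surface $\Sigma_\Omega$, whose genus we call the genus of $\Omega$. We say that $\Omega$ is \emph{even} if $\Gamma$ acts on it by even permutations.

A \emph{curve} is an immersion $\alpha:S^1\to O\setminus\{o\}$. A \emph{handle of type $\alpha$} in $\Omega$ is a lift $S^1\to O_\Omega$ of $\alpha$ which is an embedding and does not separate $\Sigma_\Omega$. The main result of this section is the following.

\begin{prop}\label{p:blocks}
There exist curves $\alpha_1,\alpha_2$, a torsion-free normal subgroup $K$ of finite index in $\Gamma$, and an integer $N_0$ with the following properties.
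\begin{enumerate}[(i)]
\item The regular $\Gamma$-set $Q=\Gamma/K$ is even, has genus at least $6$, and has a handle of each of the types $\alpha_1,\alpha_2$.
\item For every $h\geq N_0$ there are even transitive $\Gamma$-sets $\Lambda_1,\dots,\Lambda_6$ whose sizes have sum $h$ and greatest common divisor $1$. Each of $\Lambda_1,\Lambda_2,\Lambda_3$ has a handle of type $\alpha_1$, and each of $\Lambda_4,\Lambda_5,\Lambda_6$ has a handle of type $\alpha_2$.
\end{enumerate}
\end{prop}

\begin{lem}\label{l:coprime}
There are two finite even transitive $\Gamma$-sets of coprime sizes, both of genus at least $2$.
\end{lem}

\begin{proof}
Let $K_0$ be a torsion-free normal subgroup of finite index. Let $q$ be an odd prime greater than $|\Gamma:K_0|$ and $r/\mu$, and put
$$M=K_0/K_0^q[K_0,K_0]=H_1(\mathbb H^2/K_0;\mathbb F_q).$$
By the Schur--Zassenhaus theorem, $\Gamma/K_0^q[K_0,K_0]$ splits over $M$. Acting on the cosets of a complement, we obtain a transitive action of $\Gamma$ on $M$ by affine maps. Their linear parts preserve the intersection form, so they lie in ${\rm SL}(M)$. The group $M\rtimes{\rm SL}(M)$ is generated by elements of odd order $q$, so the action is even.

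A nontrivial automorphism of a compact Riemann surface of genus at least $2$ acts nontrivially on its first homology modulo $q$, by Serre's lemma (see \cite[\S6.4]{FM}). Hence a nontrivial power of $x_i$ fixes at most $|M|/q$ points, and $x_i$ has at most $|M|(1/m_i+1/q)$ cycles. By the Riemann--Hurwitz formula, the genus $g$ of this $\Gamma$-set satisfies
$$2g-2\geq|M|(\mu-r/q)>0.$$
Two different choices of $q$ give the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:blocks}]
Let $\Delta_1,\Delta_2$ be as in Lemma \ref{l:coprime}, of sizes $n_1,n_2$. Let $K_1$ be a torsion-free normal subgroup of finite index acting trivially on both, and put $K=K_1^2[K_1,K_1]$. Then $Q$ has genus at least $17$. Its Sylow $2$-subgroups are not cyclic, so its regular action is even.

Let $i\in\{1,2\}$. Choose a simple closed non-separating curve $\xi_i$ on $\Sigma_{\Delta_i}$ that avoids the punctures and the fibre over $o$. Let $e_i$ be the degree over $\xi_i$ of a component of its preimage in $\Sigma_Q$. Let $\alpha_i$ be the projection to $O$ of $\xi_i$ traversed $e_i$ times. In any finite connected cover of $\Sigma_{\Delta_i}$, a component of the preimage of $\xi_i$ of degree $e_i$ is a handle of type $\alpha_i$. Indeed it is simple, and its homology class is nonzero because it maps to $e_i[\xi_i]$. This proves (i).

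Since $\Delta_i$ has genus at least $2$, the group $\pi_1(\Sigma_{\Delta_i})$ maps onto a free group of rank two so that $\xi_i$ maps to a basis element. Let $k\geq k_0=2\max(e_1,e_2)+3$. Choose a nontrivial $y\in\Alt_k$ with a cycle of length $e_i$, and choose a cycle $y'\in\Alt_k$ of length $k$ or $k-1$ such that $\langle y,y'\rangle$ is transitive. Sending the basis to $y,y'$ defines a connected $k$-fold cover of $\Sigma_{\Delta_i}$. This gives a transitive $\Gamma$-set of size $kn_i$ with a handle of type $\alpha_i$. It is even, because $\Gamma$ acts on it through $\Alt_k\wr\Alt(\Delta_i)$.

For (ii), take such sets of sizes
$$k_0n_1,\quad (k_0+1)n_1,\quad kn_1,\quad k_0n_2,\quad (k_0+1)n_2,\quad k'n_2,$$
where $k,k'\geq k_0$. As $n_1$ and $n_2$ are coprime, these sizes have greatest common divisor $1$, and their sum takes every sufficiently large value.
\end{proof}

Fix these data and write $\Sigma=\Sigma_Q$, so that $\pi_1(\Sigma)=K$. For $i=1,2$, let $\eta_i$ be a handle of type $\alpha_i$ in $Q$. Let $\beta_i$ be a simple closed curve in $O_Q$ meeting $\eta_i$ transversally in exactly one point. For a homomorphism $\varphi:K\to\Z$ and a coset $s=Kx\in Q$, put $\varphi_s(w)=\varphi(xwx^{-1})$.

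\begin{lem}\label{l:phi}
There are an epimorphism $\varphi:K\to\Z$ vanishing on $\eta_1,\beta_1,\eta_2,\beta_2$ and an element $v\in K$ such that $\varphi(v)>0$ and $\varphi_s(v)\neq\varphi(v)$ for all $s\neq1$.
\end{lem}

\begin{proof}
Let $g\geq6$ be the genus of $\Sigma$. The classes in $H^1(\Sigma;\mathbb Q)$ vanishing on the four curves form a subspace of dimension at least $2g-4$. The fixed space of an element $s\neq1$ of $Q$ has dimension twice the genus of $\Sigma/\langle s\rangle$. By the Riemann--Hurwitz formula this is at most $g+1$, which is less than $2g-4$. So the subspace contains a primitive integral class $\varphi$ with $\varphi_s\neq\varphi$ for all $s\neq1$. Choose $v$ outside the kernels of $\varphi$ and of the forms $\varphi_s-\varphi$, and invert it if necessary.
\end{proof}

\section{Generation of $A(X)$}\label{s:gen}

In this section we prove Theorem \ref{t:main}. We first construct a finite $\Gamma$-set $\Omega$ with many widely separated handles, and use it to define a homomorphism $\rho:\Gamma\to A(X)$. We then show that the image contains a nontrivial element supported on one copy of $B$, and deduce that $\rho$ is surjective.

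Let $\Sigma_\infty\to\Sigma$ be the infinite cyclic cover defined by $\varphi$. The corresponding $\Gamma$-set is $Q\times\Z$. An element $w\in K$ acts on it by
$$(s,j)\mapsto(s,j+\varphi_s(w)),$$
and a generator of the deck group acts by $(s,j)\mapsto(s,j+1)$. Fix a continuous \emph{height function} $\Sigma_\infty\to\mathbb R$ that this generator increases by $1$. The graph $\eta_i\cup\beta_i$ lifts to $\Sigma_\infty$. We fix a lift and denote its translates by $\eta_{i,j}\cup\beta_{i,j}$, for $j\in\Z$.

Represent $v$ by a loop in $O$ and put $t=\varphi(v)$. Take a path from $(1,0)$ to $\beta_{1,0}$, go once around $\beta_{1,0}$, and return along the same path. Let $\delta$ be the projection of this loop to $O$, and put $\kappa=v\delta v^{-1}\delta^{-1}$. We may assume that $v$ and $\delta$ are transverse to $\alpha_1$ and $\alpha_2$. Since $\kappa\in[K,K]$, all its lifts to $\Sigma_\infty$ are closed. Its lift at $(1,j)$ is homologous to $\beta_{1,j+t}-\beta_{1,j}$. Therefore
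\begin{equation}\label{e:int}
\text{the lift of $\kappa$ at $(1,j)$ has intersection number }
\begin{cases}\pm1&\text{if }j\in\{i-t,i\}\\0&\text{otherwise}\end{cases}
\text{ with }\eta_{1,i}.
\end{equation}

Choose an integer $C\geq1$ such that, for all $i$, $s$ and $j$, the graph $\eta_{i,j}\cup\beta_{i,j}$ and the lifts of $v$ and $\kappa$ starting at $(s,j)$ have all their heights within $C$ of $j$. Put
$$k=t+5C,\qquad u=v^k,\qquad D=(k+1)t.$$
Choose an integer $R\geq D+2C$ such that the lift of $u$ starting at any $(s,j)$ has all its heights within $R$ of $j$. These constants depend only on $\Gamma$.

Now put $m=10R(d+25)+1$ and $\Omega=Q\times\Z/m\Z$. Heights on $\Sigma_\Omega$ are read modulo $m$. The $\Gamma$-set $\Omega$ is transitive. It is even, since $Q$ is even and $m$ is odd. We \emph{mark} the following handles in it.
\begin{itemize}
\item The two \emph{special handles} $\eta_{1,0}$ and $\eta_{1,D}$.
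\item The $d$ \emph{generator handles} $\eta_{1,10Rl}$, for $1\leq l\leq d$.
\item The $24$ \emph{joining handles}, one at each position $10Rl$ with $d<l\leq d+24$. We name them $\zeta_i^1,\dots,\zeta_i^4$ for $1\leq i\leq6$, and take $\zeta_i^1,\dots,\zeta_i^4$ to be of type $\alpha_1$ if $i\leq 3$ and of type $\alpha_2$ otherwise.
\end{itemize}
Their positions are more than $4C$ apart. So the marked handles are disjoint, and a lift of $\kappa$ meets at most one of them. Each has a dual curve $\beta_{i,j}$ that meets it once and meets no other marked handle. Hence the complement of the marked handles in $O_\Omega$ is connected.

Choose $N$, depending only on $\Gamma$, such that $|\Omega|+N_0\leq Nd$ for all $d\geq1$. Consider a castle as in Theorem \ref{t:main}. Let its towers have bases $B_n$ and heights $h_n$, and put $h=\max h_n$. By Proposition \ref{p:blocks}(ii), we can index the levels of the $n$-th tower by a $\Gamma$-set
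$$\Omega\sqcup\Lambda_{n,1}\sqcup\dots\sqcup\Lambda_{n,6}.$$
Let $\zeta_i^0$ denote the given handle in $\Lambda_{n,i}$. We write points of $X$ as pairs $(\omega,b)$, where $b\in B_n$ and $\omega$ is an index of the $n$-th tower. For $\omega\in\Omega$ we call $X_\omega=\{\omega\}\times B$ a \emph{floor}. It is the image of $B$ under a map in $\cP$. For $g\in A(B)$, the \emph{lamp} at $\omega$ with value $g$ is the element of $A(X_\omega)$ that acts as $g$ on the second coordinate.

Permuting levels gives a homomorphism $\sigma:\Gamma\to A(X)$. It is the monodromy of the covering
$$E=\bigsqcup_n\bigl(O_\Omega\sqcup O_{\Lambda_{n,1}}\sqcup\dots\sqcup O_{\Lambda_{n,6}}\bigr)\times B_n\longrightarrow O,$$
whose fibre is $X$, regarded as a discrete set.

Let $g_1,\dots,g_d$ generate $A(B)$. Choose distinct primes $p,p'>h$. In a sufficiently tall tower inside $B$, choose a $p$-cycle $g$ and a $p'$-cycle $g'$ whose supports share exactly one level. No nontrivial power of $g$ commutes with a nontrivial power of $g'$. Assign the \emph{values} $g$ and $g'$ to $\eta_{1,0}$ and $\eta_{1,D}$, and the value $g_l$ to $\eta_{1,10Rl}$. Finally, fix a proper nonempty clopen subset $V$ of $B$.

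We form a new covering $E'$ by cutting $E$ along the marked handles and the handles $\zeta_i^0$, and regluing as follows.
\begin{enumerate}[(a)]
\item At a special or generator handle with value $f$, the left side over $b\in B$ is glued to the right side over $bf$.
\item Let $1\leq i\leq6$ and $b\in V$. Over $b$, the left sides of $\zeta_i^0,\zeta_i^1,\zeta_i^2$ are glued to the right sides of $\zeta_i^1,\zeta_i^2,\zeta_i^0$ respectively. The handles $\zeta_i^3,\zeta_i^4$ are glued back as they were.
\item For $b\in B\setminus V$ we do the same with the roles of $(\zeta_i^1,\zeta_i^2)$ and $(\zeta_i^3,\zeta_i^4)$ exchanged.
\end{enumerate}
In each case we identify points with the same parameter in $S^1$. Handles glued to each other have the same type, so $E'$ is a covering of $O$ with fibre $X$. Let $\rho$ be its monodromy.

\begin{lem}\label{l:rho}
The monodromy $\rho$ defines a homomorphism $\Gamma\to A(X)$ with torsion-free kernel.
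\end{lem}

\begin{proof}
The coverings $E$ and $E'$ agree near the punctures, so $\rho(x_i)$ and $\sigma(x_i)$ have the same cycle lengths. These all divide $m_i$. On the floors the cycles of $\sigma(x_i)$ have length exactly $m_i$, because $K$ is torsion-free. Hence $\rho$ factors through $\Gamma$ and preserves the order of each $x_i$. Every nontrivial torsion element of $\Gamma$ is conjugate to a power of some $x_i$, so the kernel is torsion-free.

Let $\gamma$ be a loop transverse to $\alpha_1$ and $\alpha_2$. Its lifts to $E'$ follow its lifts to $E$, except for jumps at finitely many times. Transport each jump back to the fibre over $o$, using the monodromy of $E$ along the initial segment of $\gamma$. This gives
$$\rho(\gamma)=J_1\cdots J_l\,\sigma(\gamma),$$
where each factor $J$ is either a lamp or a product of $3$-cycles of levels over clopen subsets of the sets $B_n$. All these factors lie in $A(X)$.
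\end{proof}

Put $H=\rho(\Gamma)$. We shall use the following observation repeatedly. Suppose that the lift of a loop $\gamma$ to $O_\Omega$ runs from $\omega$ to $\omega'$ and meets no joining handle. Then
\begin{equation}\label{e:hol}
(\omega,b)\rho(\gamma)=(\omega',bw)\qquad(b\in B),
\end{equation}
where $w$ is the ordered product of the values of the handles crossed, with exponents $\pm1$ according to the direction of crossing. Conjugation by $\rho(\gamma)$ then takes the lamp at $\omega$ with value $f$ to the lamp at $\omega'$ with value $w^{-1}fw$.

\begin{lem}\label{l:kappa}
Put $e=h!$. Then $\rho(\kappa^e)$ is a product of lamps at distinct points of $\Omega$. Its value at $\omega$ is $f^{e\nu}$ if the lift of $\kappa$ at $\omega$ meets a special or generator handle with value $f$, with intersection number $\nu$. Otherwise its value at $\omega$ is trivial.
\end{lem}

\begin{proof}
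Fix $b\in B_n$ and $1\leq i\leq6$. Let $Z$ be the set of points $(\omega,b)$ such that either $\omega\in\Lambda_{n,i}$, or $\omega\in\Omega$ and the lift of $\kappa$ at $\omega$ meets one of $\zeta_i^1,\dots,\zeta_i^4$. The lifts of $\kappa$ to $E$ that start in $Z$ also end in $Z$. They meet no cut other than $\zeta_i^0,\dots,\zeta_i^4$ over $b$, and they include all the lifts that meet these cuts. So a lift to $E'$ starting in $Z$ can only jump between such lifts, and it ends in $Z$. Thus $\rho(\kappa)$ permutes $Z$. Since $|Z|\leq h$, the element $\rho(\kappa^e)$ fixes $Z$ pointwise.

The points lying in none of these sets $Z$ form the floors $X_\omega$ for which the lift of $\kappa$ at $\omega$ meets no joining handle. Such a lift is closed and meets at most one marked handle, so the result follows from \eqref{e:hol}.
\end{proof}

\begin{lem}\label{l:lamp}
The group $H$ contains a nontrivial lamp.
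\end{lem}

\begin{proof}
Put $\lambda=\rho(\kappa^{ep'})$ and $\lambda'=\rho(\kappa^{ep})$. By Lemma \ref{l:kappa} these are products of lamps. The handle $\eta_{1,D}$ contributes nothing to $\lambda$, since its value has order $p'$. Likewise $\eta_{1,0}$ contributes nothing to $\lambda'$. A lamp contributed by the handle at position $i$ lies at a point $(s,j)$ with $|j-i|\leq2C$.

For $0\leq l\leq d+24$, let the $l$-th \emph{zone} be the set of points of $\Sigma_\Omega$ with height within $2R$ of $10Rl$. The zones are disjoint. The zeroth zone contains the two special handles, and each other zone contains exactly one marked handle. The lift of $u$ starting at a nontrivial lamp of $\lambda$ stays in one zone, with $l\leq d$. So by \eqref{e:hol}, the conjugate $\lambda^u=\rho(u)^{-1}\lambda\rho(u)$ is again a product of lamps. We compute the commutator $[\lambda^u,\lambda']$ one floor at a time.

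In the $l$-th zone with $1\leq l\leq d$, all the values of $\lambda^u$ and $\lambda'$ are powers of $g_l$. Hence the commutator is trivial there.

Consider the points $(s,j)$ of the zeroth zone with $s\neq1$. The nontrivial lamps of $\lambda^u$ lie at points $(s,j+k\varphi_s(v))$ with $|j|\leq2C$. By Lemma \ref{l:phi},
$$|j+k\varphi_s(v)-D|\geq k|\varphi_s(v)-t|-t-2C\geq 3C.$$
The nontrivial lamps of $\lambda'$ lie at points $(s,j')$ with $|j'-D|\leq2C$. So the commutator is trivial at these points too.

Finally consider the points $(1,j)$ of the zeroth zone. By \eqref{e:int}, the nontrivial lamps of $\lambda$ are at $j=-t$ and $j=0$, and their values are $g^{\pm ep'}\neq1$. So those of $\lambda^u$ are at $j=(k-1)t$ and $j=kt$. Those of $\lambda'$ are at $j=kt$ and $j=(k+1)t$, and their values are $(g')^{\pm ep}\neq1$. The only common point is $(1,kt)$.

To find the value of $\lambda^u$ there, follow the lift of $u=v^k$ from $(1,0)$. During the traversal of $v$ that begins at $(1,it)$, it can cross $\eta_{1,0}$ only if $it\leq2C$, and it can cross $\eta_{1,D}$ only if $it\geq D-2C$. As $D>4C$, all crossings of the first kind precede all those of the second. So the element $w$ in \eqref{e:hol} has the form $g^a(g')^{a'}$. The value of $[\lambda^u,\lambda']$ at $(1,kt)$ is therefore the conjugate by $(g')^{a'}$ of
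$$[g^{\pm ep'},(g')^{\pm ep}].$$
This is nontrivial by the choice of $g$ and $g'$.
\end{proof}

\begin{lem}\label{l:floor}
The group $H$ contains $A(X_\omega)$ for every $\omega\in\Omega$, and any floor is mapped onto any other by some element of $H$.
\end{lem}

\begin{proof}
Any two points of $\Omega$ are joined by a path in $O_\Omega$ avoiding the marked handles. By \eqref{e:hol} this gives the second assertion. It also shows that the subgroup
$$L=\{f\in A(B):\text{the lamp at $\omega$ with value $f$ lies in }H\}$$
does not depend on $\omega$. By Lemma \ref{l:lamp}, $L\neq1$.

Using the dual curve, we find a loop at $\omega$ which crosses the $l$-th generator handle once and meets no other marked handle. By \eqref{e:hol}, $g_l$ normalises $L$. So $L$ is normal in $A(B)$, and $L=A(B)$ by Theorem \ref{t:nek}.
\end{proof}

We can now prove Theorem \ref{t:main}.

\begin{proof}[Proof of Theorem \ref{t:main}]
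By Lemma \ref{l:rho} it remains to show that $H\geq A(X)$. Let $\mathcal U$ be the family of nonempty clopen sets $U$ with $A(U)\leq H$. It is $H$-invariant and contains the floors, by Lemma \ref{l:floor}. Every point of $X$ can be moved into a floor by $H$. Indeed, starting in $\Lambda_{n,i}$ we can walk to $\zeta_i^0$, cross it, and then walk to a point of $\Omega$ avoiding the marked handles. So the translates of a floor cover $X$.

By Lemma \ref{l:union}, lying in a common member of $\mathcal U$ is an equivalence relation on $X$. Its classes are open, so they are compact and finite in number. By compactness and Lemma \ref{l:union} again, each class belongs to $\mathcal U$. The set $\Xi$ of classes is a transitive $\Gamma$-set, and it suffices to show that $|\Xi|=1$.

The equivariant map $X\to\Xi$ gives a map of covering spaces $F:E'\to O_\Xi$. Let $S$ be the connected surface obtained by cutting $O_\Omega$ along the marked handles. For each $b\in B$, the map $F$ induces a map $S\times\{b\}\to O_\Xi$ over $O$. Since $F$ is constant on each floor, these maps agree at one point of $S$, and so they do not depend on $b$.

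Now, for each marked handle, its left side over some $b$ is glued in $E'$ to its own right side over some $b'$. This is clear in case (a). For a joining handle it holds either over $V$ or over $B\setminus V$. Hence the two sides of each marked handle have the same image under $F$, and this image does not depend on $b$.

Fix $b\in V$, say $b\in B_n$, and let $1\leq i\leq6$. By the gluing rule (b), the left side of $\zeta_i^0$ has the same image as $\zeta_i^1$. This is the same as the image of $\zeta_i^2$, which is in turn the image of the right side of $\zeta_i^0$. So $F$ induces a map of coverings $O_{\Lambda_{n,i}}\to O_\Xi$, and $|\Xi|$ divides $|\Lambda_{n,i}|$. The six numbers $|\Lambda_{n,i}|$ have greatest common divisor $1$. Therefore $|\Xi|=1$ and $H=A(X)$.
\end{proof}

By Corollary \ref{c:red}, this also completes the proofs of Theorems \ref{t:vig} and \ref{t:shift}.

\begin{thebibliography}{99}

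\bibitem{BZ} J. Belk, M. Zaremsky. Twisted Brin--Thompson groups. Geom. Topol. \textbf{26} (2022), 1189--1223.

\bibitem{BM} S. Bezuglyi, K. Medynets. Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems. Colloq. Math. \textbf{110} (2008), 409--429.

\bibitem{BDHH} C. Bleak, C. Donoven, S. Harper, J. Hyde. Generating simple vigorous groups. Preprint, arXiv:2607.21754.

\bibitem{BEH} C. Bleak, L. Elliott, J. Hyde. Sufficient conditions for a group of homeomorphisms of the Cantor set to be 2-generated. J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem{Conder} M. Conder. Generators for alternating and symmetric groups. J. London Math. Soc. \textbf{22} (1980), 75--86.

\bibitem{Dixon} J. Dixon. The probability of generating the symmetric group. Math. Z. \textbf{110} (1969), 199--205.

\bibitem{Everitt} B. Everitt. Alternating quotients of Fuchsian groups. J. Algebra \textbf{223} (2000), 457--476.

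\bibitem{FM} B. Farb, D. Margalit. A primer on mapping class groups. Princeton University Press, 2012.

\bibitem{Hall} P. Hall. The Eulerian functions of a group. Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{JM} K. Juschenko, N. Monod. Cantor systems, piecewise translations and simple amenable groups. Ann. of Math. \textbf{178} (2013), 775--787.

\bibitem{LS} M. Liebeck, A. Shalev. Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks. J. Algebra \textbf{276} (2004), 552--601.

\bibitem{LTW} A. Lucchini, M. C. Tamburini, J. S. Wilson. Hurwitz groups of large rank. J. London Math. Soc. \textbf{61} (2000), 81--92.

\bibitem{Matui} H. Matui. Some remarks on topological full groups of Cantor minimal systems. Internat. J. Math. \textbf{17} (2006), 231--251.

\bibitem{Nek} V. Nekrashevych. Simple groups of dynamical origin. Ergodic Theory Dynam. Systems \textbf{39} (2019), 707--732.

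\bibitem{NN} B. H. Neumann, H. Neumann. Embedding theorems for groups. J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Ol} A. Yu. Ol'shanskii. On residualing homomorphisms and $G$-subgroups of hyperbolic groups. Internat. J. Algebra Comput. \textbf{3} (1993), 365--409.

\end{thebibliography}
\end{document}
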